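\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=teal,urlcolor=cyan}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\set}[1]{\llbracket {#1} \rrbracket}
\DeclareMathOperator*{\res}{res}

\title[A short proof of KP integrability for topological recursion]
{A short proof of KP integrability for topological recursion on a rational spectral curve}
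\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin that topological recursion on a genus zero spectral curve is KP integrable. We derive the Hirota bilinear identity directly from the recursion, by showing that its integrand has no residue at any zero of $dx$. The proof does not use the $x-y$ swap, deformations of the spectral curve, or any previously known tau function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological recursion (TR)~\cite{EO07} starts from a Riemann surface with two functions $x,y$ and a bi-differential $B$, and computes symmetric differentials $\omega^{(g)}_n$ by taking residues at the zeros of $dx$. Borot and Eynard~\cite{BE12} conjectured that these differentials, corrected by theta functions if the surface has positive genus, give solutions of the Hirota equations. In genus zero no correction is needed, and KP integrability for arbitrary input data was proved by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{ABDKS26a}.

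Their proof transports integrability from one system of differentials to another, and it rests on several substantial earlier results. The goal of this paper is to prove the theorem from the definition of TR alone. The tools are the Cauchy formula and integration by parts.

\subsection{Main theorem}\label{sec:main}

We work with the following input data:
\begin{itemize}
\item the curve $\Sigma=\C P^1$ with distinct points $q_1,\dots,q_N$, and an affine coordinate $z$ chosen so that all these points are finite;
\item the kernel $B(z_1,z_2)=\frac{dz_1dz_2}{(z_1-z_2)^2}$, which does not depend on this choice;
\item a function $x$ holomorphic near each $q_j$, such that $dx$ has a simple zero at $q_j$;
\item a formal power series $y$ at each $q_j$, such that $dy(q_j)\neq0$.
\end{itemize}
Let $w\mapsto\bar w$ be the deck transformation of $x$ near $q_j$. Put $\omega^{(0)}_1=y\,dx$, $\omega^{(0)}_2=B$, and
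\begin{equation}
Q^{(g)}_n(w;z_{\set n})\coloneqq\omega^{(g-1)}_{n+2}(w,\bar w,z_{\set n})
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\set n}}
\omega^{(g_1)}_{|I_1|+1}(w,z_{I_1})\,\omega^{(g_2)}_{|I_2|+1}(\bar w,z_{I_2}),
\end{equation}
where the first term is absent for $g=0$. For $2g-1+n>0$, let $\widetilde Q^{(g)}_n$ be the same expression without the two terms that contain $\omega^{(0)}_1$. The recursion reads
\begin{equation}\label{eq:TR}
\omega^{(g)}_{n+1}(z,z_{\set n})=\sum_{j=1}^N\res_{w=q_j}
\frac12\Bigl(\frac{dz}{z-w}-\frac{dz}{z-\bar w}\Bigr)
\frac{\widetilde Q^{(g)}_n(w;z_{\set n})}{(y(w)-y(\bar w))\,dx(w)}.
\end{equation}
We take for granted only the basic property of TR that is already needed to state the theorem~\cite{EO07,Eyn14}: for $2g-2+n>0$ the differential $\omega^{(g)}_n$ is symmetric, and it is a finite linear combination of products of the forms
\begin{equation}\label{eq:basis}
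\frac{dz_i}{(z_i-q_j)^{k+1}},\qquad k\geq1.
\end{equation}

\begin{theorem}[{\cite{ABDKS26a}}]\label{th:KP}
For any input data as above, the system of differentials $\{\omega^{(g)}_n\}$ is KP integrable.
\end{theorem}

KP integrability is recalled in Definition~\ref{def:KP} below.

\begin{remark}
We do not require $dx$ to be globally defined. Thus Theorem~\ref{th:KP} contains both the main theorem of~\cite{ABDKS26a} and its generalization, Theorems~1.1 and~4.1 of \emph{op.~cit.}
\end{remark}

\subsection{Background}

Let $o\in\Sigma\setminus\{q_1,\dots,q_N\}$, and let $\xi$ be a local coordinate centered at~$o$. The expansions
\begin{equation}
\sum_{\substack{g\geq0\\2g-2+n\geq0}}\hbar^{2g-2+n}\omega^{(g)}_n
-\delta_{n,2}\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}
=\sum_{k_1,\dots,k_n\geq1}f_{k_1,\dots,k_n}\prod_{i=1}^n d(\xi_i^{k_i})
\end{equation}
define the partition function
\begin{equation}\label{eq:Z}
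Z_{o,\xi}(p)\coloneqq\exp\biggl(\sum_{n\geq1}\frac1{n!}\sum_{k_1,\dots,k_n\geq1}
f_{k_1,\dots,k_n}\,p_{k_1}\cdots p_{k_n}\biggr).
\end{equation}
A series $Z(p)$ is a \emph{KP tau function}~\cite{MJD00} if it satisfies the Hirota bilinear identity
\begin{equation}\label{eq:Hirota}
\res_{z=\infty}\,e^{\sum_{k\geq1}(p'_k-p_k)z^k/k}\,Z(p+[z^{-1}])\,Z(p'-[z^{-1}])\,dz=0.
\end{equation}
Here $(p\pm[z^{-1}])_k=p_k\pm z^{-k}$, and the identity is understood coefficientwise in $\hbar,p,p'$.

\begin{definition}[\cite{ABDKS25,ABDKS26a}]\label{def:KP}
The system $\{\omega^{(g)}_n\}$ is \emph{KP integrable} if there is a pair $(o,\xi)$ such that $Z_{o,\xi}$ is a KP tau function.
\end{definition}

We prove~\eqref{eq:Hirota} for $(o,\xi)=(\infty,1/z)$. It is known that the choice of the pair is immaterial~\cite[Theorem~2.3]{ABDKS25}, but we do not use this.

The proof in~\cite{ABDKS26a} combines variational formulas for TR with the theory of KP symmetries in order to deform $y$ to an affine coordinate. That case is settled in~\cite{ABDKS25} by two further theorems: the universal formula for the $x-y$ swap in TR~\cite{ABDKS22}, and the fact that this formula preserves KP integrability. The later proofs of the Borot--Eynard conjecture also transport integrability, by deformation and swap in~\cite{ABDKS24}, and by convolution of systems of differentials in~\cite{ABDKS26b}. The case of a meromorphic $x$ with a single pole was treated by Guo, Ji, and Zhang~\cite{GJZ23}.

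Our argument works with one fixed spectral curve. The integrand in~\eqref{eq:Hirota} is a product of two wave functions, and it suffices to show that it has no residue at each $q_j$. The loop equations imply that the span of the wave functions near $q_j$ is preserved by two operators whose commutator is a nonzero constant. This forces the residue to vanish.

Several ingredients have a history. The reduction of Hirota equations to local statements at the critical points goes back to Givental~\cite{Giv03}, who obtains the local statements from the Witten--Kontsevich theorem; see also~\cite{GJZ23}. The loop equations are standard~\cite{EO07,BEO15,BS17}. Our way of applying them to wave functions is a local version of computations from the theory of quantum curves~\cite{BE17}, in particular of the Knizhnik--Zamolodchikov equations of~\cite{EGMO21}. The two operators are of the kind introduced by Kac and Schwarz~\cite{KS91} for the Witten--Kontsevich tau function. What appears to be new is that these operators can be obtained for any input data before integrability is known (Proposition~\ref{prop:stable}), and that integrability then follows from them (Proposition~\ref{prop:residue}).

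\subsection{Organization of the paper}

In Section~\ref{sec:loop} we derive the loop equations and collect them into generating series. Section~\ref{sec:wave} contains the local analysis of the wave functions. In Section~\ref{sec:proof} we deduce Theorem~\ref{th:KP}.

\subsection{Notation}

We write $\set n=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$. The parameter $\hbar$ is formal, and all statements on poles, residues, and integrals refer to each coefficient in $\hbar$ separately. A star denotes the substitution $\hbar\to-\hbar$. The symbol $\oint$ includes the factor $1/2\pi\mathrm{i}$.

\section{Loop equations}\label{sec:loop}

We first normalize the input data. For $2g-2+n>0$ the differential $\omega^{(g)}_n$ depends only on a finite jet of $y$, and each order in $\hbar$ of~\eqref{eq:Hirota} involves finitely many of these differentials. So we may truncate $y$ and assume that it is holomorphic near the points $q_j$.

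Next, the recursion~\eqref{eq:TR} depends on $x$ and $y$ only through the involution $w\mapsto\bar w$ and the form $\frac12(y(w)-y(\bar w))\,dx(w)$. The primitive $S$ of this form that vanishes at $q_j$ has a zero of order exactly three and is odd under the involution. Hence $(3S)^{1/3}$ is an odd local coordinate. Taking it as the new $y$, and half of its square as the new $x$, changes neither the involution nor the form. Thus we assume from now on that near each $q_j$ the function $y$ is a local coordinate and
\begin{equation}
x=y^2/2,\qquad y(\bar w)=-y(w).
\end{equation}
In this section and the next one, $q$ is any one of the points $q_j$.

\begin{lemma}\label{lem:loop}
For all $g,n\geq0$ and $z_1,\dots,z_n\notin\{q_1,\dots,q_N\}$, the expressions
\begin{equation}\label{eq:loop}
\frac{\omega^{(g)}_{n+1}(w,z_{\set n})+\omega^{(g)}_{n+1}(\bar w,z_{\set n})}{dx(w)}
\qquad\text{and}\qquad
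\frac{Q^{(g)}_n(w;z_{\set n})}{dx(w)^2}
\end{equation}
are holomorphic at $w=q$.
\end{lemma}

\begin{proof}
Let $2g-1+n>0$. The form $\rho(w)=\widetilde Q^{(g)}_n/(2y\,dx)$ satisfies $\rho(\bar w)=-\rho(w)$, so the two terms of the kernel in~\eqref{eq:TR} contribute equally. Therefore $\omega^{(g)}_{n+1}(\cdot,z_{\set n})$ is the sum of the principal parts of $\rho$ at the points $q_j$, and near $q$ it equals $\rho+\eta$ with a holomorphic form~$\eta$. The numerators in~\eqref{eq:loop} are then
\[
\eta(w)+\eta(\bar w)\qquad\text{and}\qquad -y(w)\,dx(w)\,\bigl(\eta(w)-\eta(\bar w)\bigr).
\]
Since $dx=y\,dy$, they are divisible by $dx$ and $dx^2$, respectively. For $(g,n)=(0,1)$ the numerators have the same form with $\eta=B(\cdot,z_1)$. For $(g,n)=(0,0)$ the expressions~\eqref{eq:loop} are $0$ and $-y^2$.
\end{proof}

Let $\cO$ be the space of germs of holomorphic functions at the set $\{q_1,\dots,q_N\}$. For $\phi\in\cO$ put $\langle\phi,\omega\rangle\coloneqq\sum_j\res_{q_j}\phi\,\omega$ and
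\begin{equation}\label{eq:F}
F(\phi)\coloneqq\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}
\bigl\langle\phi^{\otimes n},\omega^{(g)}_n\bigr\rangle.
\end{equation}
Then $F=O(\hbar)$, and each coefficient of $F$ is a polynomial in finitely many derivatives $\phi^{(k)}(q_j)$, $k\geq1$.

For $w\in\C\setminus\{q_1,\dots,q_N\}$ let $\ell_w\in\cO$ be the germ of $z\mapsto\log(w-z)$. The choice of branches will not matter. For each form $\omega$ of type~\eqref{eq:basis} we have
\begin{equation}\label{eq:ell}
\langle\ell_w,\omega\rangle=\int_\infty^w\omega,
\end{equation}
as both sides equal $-\frac1k(w-q_j)^{-k}$.

For $w\neq q$ close to $q$, let $\delta_w$ be the derivative with respect to $\phi$ in the direction of the rational function $\partial\ell_w/\partial x(w)$. Thus
\begin{equation}\label{eq:delta}
\delta_w\,\phi(z)=\frac{dw}{(w-z)\,dx(w)}=\frac{d\ell_z}{dx}(w),
\qquad
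\delta_w\langle\phi,\omega\rangle=\frac{\omega(w)}{dx(w)}.
\end{equation}
Define
\begin{align}
W_1(w;\phi)&\coloneqq\frac{y(w)}\hbar+\frac{d\phi}{dx}(w)+\delta_wF(\phi),\label{eq:W1}\\
W_2(w_1,w_2;\phi)&\coloneqq\delta_{w_1}W_1(w_2;\phi)
=\frac{B(w_1,w_2)}{dx(w_1)\,dx(w_2)}+\delta_{w_1}\delta_{w_2}F(\phi).\label{eq:W2}
\end{align}

\begin{corollary}\label{cor:loop}
For every $\phi\in\cO$, the series
\begin{equation}\label{eq:loopW}
W_1(w;\phi)+W_1(\bar w;\phi)
\qquad\text{and}\qquad
W_1(w;\phi)\,W_1(\bar w;\phi)+W_2(w,\bar w;\phi)
\end{equation}
are holomorphic at $w=q$.
\end{corollary}

\begin{proof}
Multiply the two expressions~\eqref{eq:loop} by $\phi(z_1)\cdots\phi(z_n)/n!$ and integrate each $z_i$ over fixed small circles around $q_1,\dots,q_N$, with $w$ and $\bar w$ inside the circle around $q$. A factor $B(w,z_i)$ turns into $d\phi(w)$, and likewise for $\bar w$. Summing over $g$ and $n$ with the weights $\hbar^{2g-1+n}$ and $\hbar^{2g-2+n}$, respectively, we obtain~\eqref{eq:loopW}.
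\end{proof}

\section{Wave functions near a zero of \texorpdfstring{$dx$}{dx}}\label{sec:wave}

In this section $x$ and $y$ without an argument stand for $x(z)$ and $y(z)$, with $z$ near $q$. Let $\cM$ be the space of formal expressions
\begin{equation}\label{eq:M}
u=e^{y^3/(3\hbar)}\,y^{-1/2}\sum_{k\geq0}\hbar^ku_k(y),\qquad u_k\in\C((y)),
\end{equation}
with the topology of convergence of each coefficient of each $u_k$. Consider the operators
\begin{equation}
P\coloneqq\hbar\,\partial_x,\qquad D\coloneqq\hbar\,\partial_x^2-\frac{2x}\hbar.
\end{equation}
They satisfy
\begin{equation}\label{eq:comm}
[P,x]=\hbar,\qquad[D,x]=2P,\qquad[D,P]=2.
\end{equation}
On the series $\sum\hbar^ku_k$ in~\eqref{eq:M} they act as
\begin{equation}\label{eq:PDy}
P=y+\hbar E,\qquad D=2\partial_y+\hbar E^2,\qquad\text{where}\quad E=y^{-1}\partial_y-\tfrac12y^{-2}.
\end{equation}
In particular, they are continuous operators on $\cM$.

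For $\phi\in\cO$ define the \emph{wave function}
\begin{equation}\label{eq:Psi}
\Psi(z;\phi)\coloneqq\sqrt{\frac{dz}{dx}}\;\exp\Bigl(\frac{y^3}{3\hbar}+\phi(z)+F(\phi+\ell_z)\Bigr),
\end{equation}
where $\sqrt{dz/dx}=y^{-1/2}\sqrt{dz/dy}$ with a fixed branch of the last root. By~\eqref{eq:ell}, each coefficient of $e^{F(\phi+\ell_z)}$ is a polynomial in the $(z-q_j)^{-1}$, of degree bounded independently of~$\phi$. Expanding at $z=q$, we regard $\Psi(z;\phi)$ as an element of $\cM$.

\begin{definition}
Let $V\subset\cM$ be the closure of the $\C[x,\hbar]$-span of all $\Psi(z;\phi)$, $\phi\in\cO$.
\end{definition}

Two properties follow at once from this definition.
\begin{itemize}
\item[(V1)] For each $k$ there is $d_k$ such that, for all $u\in V$, the coefficients $u_0,\dots,u_k$ have poles of order at most $d_k$. Indeed, such a bound holds for the wave functions, and it is preserved by $\C[x,\hbar]$-linear combinations and by limits.
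\item[(V2)] Being closed, $V$ is stable under multiplication by power series in $x$, and under coefficientwise differentiation and integration of families of its elements with respect to a parameter. In particular, it contains all directional derivatives of $\Psi$ with respect to $\phi$, of any order.
\end{itemize}

\begin{proposition}\label{prop:stable}
The operators $P$ and $D$ preserve $V$.
\end{proposition}

\begin{proof}
Fix $\phi\in\cO$ and write $\Psi=\Psi(z;\phi)$. Let $z$ and $w$ vary in a small disc $U=\{|y|<\varepsilon\}$ on which $\phi$ is holomorphic and which contains no other $q_j$. Put $X=x(w)$ and
\begin{gather*}
J(w)\coloneqq\frac{y(w)}\hbar+\frac{d\phi}{dx}(w)+\delta_w,\\
G_1\coloneqq\bigl(J(w)+J(\bar w)\bigr)\Psi,\qquad
G_2\coloneqq\Bigl(\hbar\,J(w)J(\bar w)+\frac{2X}\hbar\Bigr)\Psi.
\end{gather*}
We look at $G_1$ and $G_2$ first as functions of $z$, and then as functions of $w$.

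\emph{Fix $w\neq q$.} The negative powers of $\hbar$ in the two operators cancel, because $y(w)+y(\bar w)=0$ and $y(w)y(\bar w)=-2X$. So $G_1$ and $G_2$ are $\C[\hbar]$-linear combinations of $\Psi$, $\delta_w\Psi$, $\delta_{\bar w}\Psi$, and $\delta_w\delta_{\bar w}\Psi$. By~(V2), their expansions at $z=q$ belong to $V$.

\emph{Fix $z\neq q$.} In the rest of the proof, $W_1$ and $W_2$ are evaluated at $\phi+\ell_z$. By~\eqref{eq:delta}--\eqref{eq:W2},
\begin{equation}\label{eq:JPsi}
J(w)\Psi=W_1(w)\,\Psi,\qquad
J(w)J(\bar w)\Psi=\bigl(W_1(w)W_1(\bar w)+W_2(w,\bar w)\bigr)\Psi.
\end{equation}
Corollary~\ref{cor:loop}, applied to $\phi+\ell_z$, shows that $G_1$ and $G_2$ have no pole at $w=q$. They are invariant under $w\mapsto\bar w$, and their only other possible poles in $U$ come from $d\ell_z$, at $w=z$ and $w=\bar z$. Hence they are meromorphic functions of $X$ in the disc $x(U)$, with no pole except $X=x$.

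Let us expand them at this pole, taking $w$ close to $z$. Taylor's formula gives
\[
\frac{d\ell_z}{dx}(w)=\frac{1}{w-z}\,\frac{dw}{dX}=\frac1{X-x}+\partial_x\log\sqrt{\frac{dz}{dx}}+O(X-x).
\]
The other terms of $W_1(w)$ are regular at $w=z$, where they add up to the $x$-derivative of the exponent in~\eqref{eq:Psi}. Therefore
\[
W_1(w)=\frac1{X-x}+\frac{\partial_x\Psi}{\Psi}+O(X-x).
\]
The function $b(X,x)\coloneqq W_1(\bar w;\phi+\ell_z)$ is regular at $X=x$, and $\partial_xb=W_2(z,\bar w)$ by~\eqref{eq:W2}. Put $\chi\coloneqq b(x,x)\Psi$. The constant term of the second expression in~\eqref{eq:JPsi} is the value of $b\,\partial_x\Psi+(\partial_Xb+\partial_xb)\Psi$ at $X=x$, that is, $\partial_x\chi$. Thus
\begin{align*}
G_1&=\frac{\Psi}{X-x}+\bigl(\partial_x\Psi+\chi\bigr)+O(X-x),\\
G_2&=\frac{\hbar\chi}{X-x}+\Bigl(\hbar\,\partial_x\chi+\frac{2x}\hbar\Psi\Bigr)+O(X-x).
\end{align*}

\emph{Now combine the two descriptions.} Integrate over a fixed circle $|X|=r$ in $x(U)$. For $0<|x|<r$ the Cauchy formula gives
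\begin{align*}
v_1&\coloneqq\oint\frac{G_1\,dX}{X-x}=\partial_x\Psi+\chi,\\
v_2&\coloneqq\oint G_2\,dX=\hbar\chi,\\
v_3&\coloneqq\oint\frac{G_2\,dX}{X-x}=\hbar\,\partial_x\chi+\frac{2x}\hbar\Psi.
\end{align*}
Expansion at $z=q$ commutes with these integrals, and for each $X$ on the circle the integrands belong to $V$. So $v_1,v_2,v_3\in V$ by~(V2).

It follows that $P\Psi=\hbar v_1-v_2\in V$ for every $\phi$. Since $[P,x]=\hbar$ and $P$ is continuous, $PV\subset V$. In turn, $D\Psi=Pv_1-v_3\in V$ for every $\phi$. Since $[D,x]=2P$ and $D$ is continuous, $DV\subset V$.
\end{proof}

For $u,v\in\cM$ the exponential factors cancel in the product $u\,v^*$, so we can define
\begin{equation}
(u,v)\coloneqq\res_{z=q}\,u\,v^*\,dx=\sum_{k,l\geq0}(-1)^l\hbar^{k+l}\res_{y=0}\,u_k(y)\,v_l(y)\,dy.
\end{equation}

\begin{proposition}\label{prop:residue}
We have $(u,v)=0$ for all $u,v\in V$.
\end{proposition}

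\begin{proof}
The operator $D$ is odd in $\hbar$, so integrating by parts twice gives $(Du,v)=-(u,Dv)$. By~\eqref{eq:comm} we have $[D,P^{m+1}]=2(m+1)P^m$, and hence
\begin{equation}\label{eq:descent}
2(m+1)\,(P^mu,v)=-(P^{m+1}u,Dv)-(P^{m+1}Du,v),\qquad m\geq0.
\end{equation}
Fix $k$, and consider the following assertion: the coefficient of $\hbar^k$ in $(P^mu,v)$ vanishes for all $u,v\in V$. By~\eqref{eq:PDy}, the coefficient of $\hbar^i$ in $P^m$ is homogeneous of degree $m-3i$ in $y$. So, by~(V1), the assertion holds for $m\geq3k+2d_k$, since the form under the residue then has no pole. By~\eqref{eq:descent} and Proposition~\ref{prop:stable}, the assertion for $m+1$ implies the assertion for $m$. Therefore it holds for $m=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:KP}}\label{sec:proof}

Let $\xi=1/z$ and $Z=Z_{\infty,\xi}$. Since $B=\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}$, only the differentials with $2g-2+n>0$ contribute to $Z$. Let $p,p'$ be sequences of complex numbers with finitely many nonzero terms, and put $\phi_p(z)\coloneqq-\sum_kp_kz^k/k$.

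If a form $\omega$ of type~\eqref{eq:basis} expands at infinity as $\sum_kf_k\,d(\xi^k)$, then the residue theorem and~\eqref{eq:ell} give
\[
\langle\phi_p\pm\ell_z,\omega\rangle=\sum_{k\geq1}f_k\,(p_k\pm z^{-k})
\]
for large $z$. Comparing~\eqref{eq:Z} with~\eqref{eq:F}, we get $Z(p\pm[z^{-1}])=e^{F(\phi_p\pm\ell_z)}$. So the integrand in~\eqref{eq:Hirota} is
\begin{equation}
H=e^{\phi_p(z)+F(\phi_p+\ell_z)}\;e^{-\phi_{p'}(z)+F(\phi_{p'}-\ell_z)}\,dz,
\end{equation}
which is holomorphic on $\C\setminus\{q_1,\dots,q_N\}$.

By~\eqref{eq:F} we have $F(-\phi)^*=F(\phi)$. Hence, near each $q_j$,
\[
H=\Psi(z;\phi_p)\,\Psi(z;-\phi_{p'})^*\,dx,
\]
and $\res_{q_j}H=0$ by Proposition~\ref{prop:residue}. Therefore the integral of $H$ over a large circle vanishes for all $p,p'$. Taking the Taylor coefficients of this integral in $p$ and $p'$, we obtain~\eqref{eq:Hirota}. \qed

\end{document}
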